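\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Mass singularity in QED$_3$ beyond the Bloch-Nordsieck approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the exact fermion propagator of three dimensional noncompact QED with massive fermions, at every coupling and without a photon mass. In the quenched theory it falls at least as fast as $\exp(-\frac{e^2}{4\pi}|x|\ln|x|+O(|x|))$, uniformly in the lattice spacing. At fixed spacing the coefficient $e^2/4\pi$ is exact for all masses outside a set of zero capacity. On the lattice an $|x|\ln|x|$ bound survives with any number of dynamical flavours. The momentum space propagator is therefore an entire function, with no real or complex mass singularity.
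\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hoshino [1] exponentiated the one-photon matrix element of quenched QED$_3$ and found that the fermion propagator acquires a factor $(\mu|x|)^{-e^2|x|/8\pi}$, where $\mu$ is a photon mass. He interpreted it as a mass which grows with distance, and later added vacuum polarization within the same approximation [2]. Blaizot and Iancu [3] had met a factor of this form in hot QED and observed that its Fourier transform is entire. In these calculations photons are emitted independently by a fermion of fixed momentum.

Other methods have not decided whether the effect is real. The Euclidean propagator is infrared finite order by order [4]. The mass shift diverges at one and two loops, and Sen conjectured that charged states are unobservable [5]. Truncated Schwinger-Dyson equations, solved at zero bare mass, give complex conjugate singularities instead of an entire function [6]. The proofs of logarithmic confinement known to us concern static sources in pure gauge theories [7].

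Here we remove the approximation. The fermion may wander, turn back and exchange its charge with virtual pairs. However, its current is integer valued and carries net charge one through each plane between the end points. We turn this fact into an estimate by combining a random walk expansion [8], the complex shift of McBryan and Spencer [9], and the growing discs which Jerrard and Sandier used for Ginzburg-Landau vortices [10].

Section II defines the model and the expansion. Section III treats the quenched propagator, section IV adds fermion loops, and section V passes to momentum space. Let $a$ be the lattice spacing, $m>0$ the bare mass, $N$ the number of dynamical flavours, and $\kappa=e^2/4\pi$. Our results hold for every $e>0$ and every covariant gauge $\xi\geq0$.

\begin{quotation}
\noindent 1. For $N=0$ and $ma\leq1$ the exact propagator $S$ satisfies
\begin{equation}
\|\chi_uS\chi_v\|\leq\frac{C}{m}\Big(\frac{c\,m^2L}{e^2}\Big)^{-\kappa L},\qquad L=|u-v|.\label{r1}
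\end{equation}
Here $\chi_u$ projects on a cube at $u$ with side of order $1/m$, the norm is the operator norm, and $C,c>0$ are numerical constants.

\noindent 2. For $N=0$ and $a=1$, and for all $m>0$ outside a set of zero logarithmic capacity (hence of zero Hausdorff dimension),
\begin{equation}
\limsup_{L\to\infty}\frac{\ln\|S(L\hat3,0)\|+\kappa L\ln L}{L}\quad\text{is finite}.\label{r2}
\end{equation}

\noindent 3. For $N>0$, $a=1$ and every $m>0$, uniformly in the volume,
\begin{equation}
\|S(x,y)\|\leq C'\exp(-\kappa_NL\ln L+C'L),\qquad \kappa_N=\frac{\kappa}{1+Ne^2\Pi}.\label{r3}
\end{equation}
Here $L=|x-y|$, and $\Pi<\infty$ depends only on $m$.

\noindent 4. The momentum space propagator is entire in $p\in\mathbb{C}^3$. This holds for every infinite volume limit and, for $N=0$, for every continuum limit. In the case of result 2 it grows double exponentially in $|\mathrm{Im}\,p|$, with rate $4\pi/e^2$.
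\end{quotation}

\section{Beyond the Bloch-Nordsieck approximation to QED$_3$}

We first define the model. On $a\mathbb{Z}^3$ let $\partial_\mu$ be the forward difference, $\Delta$ the Laplacian, and $dA=(\partial_\mu A_\nu-\partial_\nu A_\mu)_{\mu<\nu}$. Scalar products and kernels refer to the measure $a^3\sum_x$. We write $\E$ for the Gaussian average over real $A_\mu$ with covariance $(-\Delta)^{-1}(P_T+\xi P_L)$, where $P_T,P_L$ are the transverse and longitudinal projectors. It exists in infinite volume. The kernel of $(-\Delta)^{-1}$ obeys [11]
\begin{equation}
\mathcal{G}(x)=\frac{1}{4\pi|x|}+O(a^2|x|^{-3}),\qquad|\partial\mathcal{G}(x)|\leq\frac{C}{(|x|+a)^2}.\label{green}
\end{equation}
Constants $C,c$ are numerical. Constants $C'$ may depend on the parameters of the model, but not on positions or volume. Both may change from line to line.

With $(U_\mu\psi)(x)=\exp(ieaA_\mu(x))\psi(x+a\hat\mu)$ and Hermitian $4\times4$ matrices $\gamma_\mu$, the Dirac operator is
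\begin{equation}
D=m+\frac1{2a}\sum_\mu\big[\gamma_\mu(U_\mu-U_\mu^{-1})+r(2-U_\mu-U_\mu^{-1})\big],\qquad0\leq r\leq1.
\end{equation}
This includes naive and Wilson fermions. The propagator is
\begin{equation}
S=\frac{\E[D^{-1}(\det D)^N]}{\E[(\det D)^N]}.
\end{equation}
For $N>0$ the fermions are restricted to a finite rectangular box $V$. For $N=0$ they live on the whole lattice.

In the quenched case we shall also need complex $m$. The $\gamma$ term of $D$ is anti-Hermitian and the Wilson term is nonnegative. Hence the numerical range of $D-m$ lies in $\mathcal{N}=\{z:\mathrm{Re}\,z\geq0,\ |z|\leq9/a\}$. Assume $\delta=\dist(-m,\mathcal{N})>0$. Then the restriction of $D$ to any set of sites has an inverse of norm at most $1/\delta$, for every real $A$. For $m>0$ we have $\delta=m$. In that case $\det D$ is real because $\gamma_5D\gamma_5=D^\dagger$, and positive because it never vanishes.

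Gauge covariance reads $D(A+\partial\lambda)=\exp(-ie\lambda)D(A)\exp(ie\lambda)$. In the gauge $\xi$ the field is the Landau gauge field plus $\partial\lambda$, with $\lambda$ an independent Gaussian field of covariance $\xi\Delta^{-2}$. This gives the Landau-Khalatnikov relation [12]
\begin{equation}
S_\xi=\E_\lambda[\exp(-ie\lambda)S_0\exp(ie\lambda)].\label{lk}
\end{equation}
The norms $\|\chi_uS\chi_v\|$ cannot increase under this average. The kernel is multiplied by a number between $\exp(-C\xi e^2|x-y|)$ and 1. It is therefore enough to work at $\xi=0$.

Next we expand $D^{-1}$ in walks. Let $\ell$ be the least multiple of $a$ with $\ell\geq\max(4a,10^5/\delta)$. For each \emph{corner} $u\in\ell\mathbb{Z}^3$ put
\[
Q_u=u+[0,\ell)^3,\qquad\hat Q_u=u+[-\ell,2\ell)^3,\qquad h_u(x)=(1-2\dist_\infty(x,Q_u)/\ell)_+.
\]
Let $\chi_u$ be the indicator of $Q_u$, and let $G_u$ be the inverse of $D$ restricted to $\hat Q_u$ (to $\hat Q_u\cap V$ if $N>0$). Then
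\begin{equation}
Dh_uG_u\chi_u=\chi_u-K_u,\qquad K_u=[h_u,D]G_u\chi_u.
\end{equation}
Each of the six hopping terms has norm at most $1/a$, and $h_u$ changes by at most $2a/\ell$ along a link. Thus
\[
\|K_u\|\leq12/\ell\delta\leq\theta:=2\times10^{-4},
\]
independently of $a$ and $A$. The operator $K_u$ has its range in $\hat Q_u$ and depends only on the field there. Iteration gives
\begin{equation}
D^{-1}\chi_v=\sum_\omega F_\omega,\qquad F_\omega=h_{u_n}G_{u_n}\chi_{u_n}K_{u_{n-1}}\cdots K_{u_0},\qquad\|F_\omega\|\leq\frac{\theta^{|\omega|-1}}{\delta}.\label{walk}
\end{equation}
The sum is over walks $\omega=(u_0=v,u_1,\dots,u_n)$ with $Q_{u_{j+1}}\subset\hat Q_{u_j}$, and $|\omega|=n+1$. There are 27 choices at each step, so the sum converges in norm.

Each term depends in a simple way on fields which are pure gauge near its walk. Suppose that $b$ is real and $db=0$ in every $\hat Q_{u_j}$. Then $b=\partial\lambda_j$ in $\hat Q_{u_j}$, and we can choose $\lambda_{j+1}=\lambda_j$ on $Q_{u_{j+1}}$. The intermediate gauge factors in (\ref{walk}) cancel, so for real $z$
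\begin{equation}
F_\omega(A+zb)(x,y)=\exp\Big(-iez\int_y^xb\Big)F_\omega(A)(x,y).\label{hol}
\end{equation}
The integral follows a lattice path $y\to u_0\to\dots\to u_n\to x$. Its first leg lies in $Q_{u_0}$, and the leg leaving $u_j$ lies in $\hat Q_{u_j}$. No recoil or spin effect has been dropped.

\section{Position dependent mass}

In this section we construct a field $b$ adapted to a given current, and use it to prove results 1 and 2.

Let $u,v$ be corners with $L=|u-v|\geq50\ell$, and let $\U$ be a set of at most $P$ corners. Let $J$ be a lattice path from $v$ to $u$ plus finitely many closed paths with integer multiplicities, all running inside the cubes $\hat Q_w$, $w\in\U$. Let $\rho\geq5\ell$. We claim that there are a real, finitely supported field $b$ and a number $I\geq0$ with the following properties.
\begin{itemize}
\item[(a)] $db=0$ in each $\hat Q_w$, $w\in\U$, and $b=0$ in $Q_u$ and $Q_v$.
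\item[(b)] $\|db\|^2\leq I/2\pi\leq\int_Jb$.
\item[(c)] The function $\phi=\Delta^{-1}\mathrm{div}\,b$ obeys $|\phi|\leq CL$ on $Q_u\cup Q_v$.
\item[(d)] $I\geq L\ln(L^2/\rho\ell P)-CL$.
\item[(e)] $|db(x)|\leq C/\max(\rho,\dist(x,\U))$.
\end{itemize}

We begin in the continuum. Put $\hat n=(u-v)/L$ and $\tau=\hat n\cdot(x-v)$, and let $x_\perp$ be the transverse coordinate. Consider the slabs
\[
\Sigma_j=\{j\ell\leq\tau<(j+1)\ell\},\qquad 10\leq j\leq\lfloor L/\ell\rfloor-11.
\]
Their number $k$ satisfies $L\geq k\ell\geq L-21\ell\geq L/2$. Put $d_j=\min(j\ell,L-(j+1)\ell)$. Surround each $w\in\U$ by a ball of radius $4\ell$. These balls contain $J+\eta$ for every translation $\eta\in[-a/2,a/2]^3$. If $n_j$ of them meet $\Sigma_j$, then $n_j\geq1$ and $\sum_jn_j\leq9P$.

Fix $j$. In the transverse plane draw discs of radius $\rho$ around the centres of these $n_j$ balls. Whenever two closed discs meet, replace them by one disc which contains both and whose radius is the sum of theirs. When all discs are disjoint, dilate each about its centre by $\exp t$ until two touch, merge again, and continue [10]. There are finitely many mergers. At time $t$ the radii add up to $n_j\rho\exp t$, and each is at least $\rho$. The union of the discs increases with $t$, so the annuli swept out between mergers do not overlap each other or the initial discs.

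For one of these discs $B$, count with signs the crossings of $J+\eta$ through $B\times\{\tau\}$, with $\tau$ in the slab. The current does not meet the wall of the cylinder over $B$ and has no end point in the slab. This integer is therefore independent of $\tau$ and $\eta$, and it is constant between mergers. Its sum over all discs is one. So at every time there is a disc $B_j(t)$ with crossing number at least one. We keep the same disc between mergers and define
\begin{equation}
f(x)=\frac1{2\pi}\int_0^{T_j}\mathbf{1}[x_\perp\in B_j(t)]\,dt\quad(x\in\Sigma_j),\qquad T_j=\ln_+\frac{d_j}{n_j\rho},\qquad I=\ell\sum_jT_j.
\end{equation}
Outside the slabs $f=0$.

The curl of $f\hat n$ is $\nabla_\perp f\times\hat n$, so the jumps of $f$ between slabs do not contribute. Its modulus is $1/2\pi R$ on a swept circle of radius $R$, and it vanishes elsewhere, in particular in all the balls. A point of such a circle is within $2R+5\ell\leq3R$ of $\U$. Direct integration gives
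\begin{equation}
\int|\nabla_\perp f|^2d^3x=\frac{I}{2\pi},\qquad\int_{J+\eta}f\,d\tau\geq\frac{I}{2\pi},\qquad\int_{\Sigma_j}f\,d^3x\leq\frac{\ell d_j^2}{4}.\label{three}
\end{equation}

Now let $b_\mu(x)$ be the average of $\hat n_\mu f(x+t\hat\mu+\eta)$ over $t\in[0,a]$ and $\eta\in[-a/2,a/2]^3$. By Stokes' theorem, $db$ is the corresponding average of the curl over translated plaquettes. This proves (a) and (e). The first two relations in (\ref{three}) and Jensen's inequality give (b). The part of $b$ coming from $\Sigma_j$ lies at distance at least $d_j/2$ from $Q_u\cup Q_v$. By (\ref{green}) and the last relation in (\ref{three}) it contributes at most $C\ell$ to $\phi$ there, which proves (c).

For (d) we use
\[
\prod_jd_j\geq\ell^k\lfloor k/2\rfloor!\,\lceil k/2\rceil!\geq(k\ell/6)^k,\qquad\prod_jn_j\leq(9P/k)^k.
\]
Hence $I\geq k\ell\ln X$ with $X=L^2/216\rho\ell P$. If $X\geq1$, then $\ell\ln X\leq2L$ and $I\geq L\ln X-42L$. If $X<1$, then (d) follows from $I\geq0$. The claim is proved.

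We shall use (d) in the following form. For any $\nu>0$, the inequality $\ln y\leq y$ at $y=P/\nu L$ gives
\begin{equation}
-\nu I\leq P-\nu L\ln\frac{L}{C\nu\rho\ell}.\label{entropy}
\end{equation}

Next we shift the photon field. Put $b^T=P_Tb=b-\partial\phi$, so that $db^T=db$. In the Landau gauge $\E[A\langle dA,db\rangle]=b^T$. Therefore $A=A'+Zb^T$, where $Z=\langle dA,db\rangle/\|db\|^2$ is Gaussian with variance $\|db\|^{-2}$ and independent of $A'$. Suppose that $\Psi(A+zb^T)$ has a bounded analytic continuation to $|\mathrm{Im}\,z|\leq s$. Moving the contour of $Z$ gives
\begin{equation}
\E\Psi(A)=\exp(\tfrac12s^2\|db\|^2)\,\E\big[\exp(is\langle dA,db\rangle)\,\Psi(A-isb^T)\big].\label{shift}
\end{equation}
If $db=0$, then $b^T=0$ and the identity is trivial.

Take $N=0$ and $\Psi=\chi_uF_\omega\chi_v$. Let $\U$ be the set of corners of $\omega$, let $J$ be the path from $v$ to $u$ in (\ref{hol}), and put $P=|\omega|$, $\rho=5\ell$. By (a) and (\ref{hol}) the continuation is explicit:
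\begin{equation}
\Psi(A-isb^T)=\exp\Big(-es\int_Jb\Big)\exp(es\phi)\,\Psi(A)\exp(-es\phi).\label{explicit}
\end{equation}
With (b) and (c) we obtain
\begin{equation}
\|\E\Psi\|\leq\frac{\theta^{|\omega|-1}}{\delta}\exp\Big(\frac{s^2I}{4\pi}-\frac{esI}{2\pi}+CesL\Big).
\end{equation}
At $s=e$ the exponent is $-\kappa I+C\kappa L$. We insert (\ref{entropy}) with $\nu=\kappa$. Since $\sum_\omega\theta^{|\omega|}\exp|\omega|$ converges,
\begin{equation}
\|\chi_uS\chi_v\|\leq\frac C\delta\exp\Big(-\kappa L\ln\frac{L}{C\kappa\ell^2}\Big).\label{main}
\end{equation}
For $L<50\ell$ this follows from $\|S\|\leq1/\delta$, because $\kappa L\ln(L/\kappa\ell^2)\leq(L/\ell)^2$. Finally, $\ell\leq C/m$ when $0<ma\leq1$. This proves result 1.

We now show that the coefficient is exact. Spinor amplitudes may cancel, so a lower bound cannot be obtained by keeping one walk. We use subharmonicity in the mass instead, in the spirit of Herman's bound on Lyapunov exponents [13]. Put $a=1$ and $M=m+3r$. Choose a unit spinor $\zeta$ with $\gamma_3\zeta=\zeta$, and define for integer $L\geq1$
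\begin{equation}
\Phi_L(m)=M\Big(\frac{2M}{1+r}\Big)^L\zeta^\dagger S(L\hat3,0)\zeta.
\end{equation}
The expansion of $S(L\hat3,0)$ in $1/M$ converges for $|M|>6$. It starts at order $M^{-L-1}$, where only the straight path contributes. Thus $\Phi_L$ is holomorphic on the connected domain $\Omega=(\mathbb{C}\cup\{\infty\})\setminus(-\mathcal{N})$, which $1/M$ maps into the plane. Its value at infinity is the straight Wilson line. In the Feynman gauge, (\ref{green}) gives
\begin{equation}
\ln\Phi_L(\infty)=-\frac{e^2}2\sum_{i,j=1}^L\mathcal{G}((i-j)\hat3)=-\kappa L\ln L+O(L).\label{line}
\end{equation}
By (\ref{lk}) the same asymptotic formula holds in every gauge.

The functions
\[
g_L(m)=L^{-1}\ln|\Phi_L(m)|+\kappa\ln L
\]
are subharmonic on $\Omega$. By (\ref{main}) they are bounded above, uniformly in $L$, on compact subsets of $\Omega\setminus\{\infty\}$. The maximum principle extends this to a neighbourhood of $\infty$. By (\ref{line}), $g_L(\infty)\geq-C'$.

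We use two theorems of potential theory [14]. First, if subharmonic functions $g_L$ are locally uniformly bounded above and $g=\limsup g_L$, then the upper semicontinuous regularization $g^*$ is subharmonic and equals $g$ outside a set of zero capacity. Second, a subharmonic function on a domain is either identically $-\infty$ or finite outside a set of zero capacity. Here $g^*(\infty)\geq-C'$, so $g$ is finite outside such a set. The axis $m>0$ lies in $\Omega$. This gives the lower bound in (\ref{r2}), and (\ref{main}) gives the upper bound.

\section{Effect of fermion loops}

In this section we prove result 3, with $a=1$ and $m>0$. The estimate above cannot simply be extended to the whole determinant. A large loop which follows the fermion line and returns far away gains more from the shift than its mass costs. Physically this is string breaking. We shall make such loops part of the current $J$, and estimate the others to second order.

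A \emph{loop} is a walk $\sigma=(u_0,\dots,u_n)$ with $Q_{u_0}\subset\hat Q_{u_n}$. Only loops contribute to the trace of (\ref{walk}). We integrate $\partial_m\ln\det D=\Tr D^{-1}$ from $m$ to infinity, keeping $\ell$ fixed:
\begin{align}
N\ln\det D&=\text{const}+\sum_\sigma W_\sigma,\qquad W_\sigma=\mathrm{Re}\,Y_\sigma,\nonumber\\
Y_\sigma&=-N\int_m^\infty dm'\,\Tr\big[F_\sigma(m')-\delta_{|\sigma|,1}\chi_{u_0}/m'\big].
\end{align}
Each $Y_\sigma$ is gauge invariant. If $db=0$ in the cubes of $\sigma$, then by (\ref{hol}) the shift $A\to A+zb$ multiplies $Y_\sigma$ by $\exp(-iez\oint_\sigma b)$.

We need a bound which allows small complex fields. Choose $0<c_1\leq\ln2$ with $6(\exp c_1-1)\leq m/2$, and let $|e\,\mathrm{Im}\,A|\leq c_1$ in the cubes of $\sigma$. Then $\|G_u(m')\|\leq2/m'$ and $\|K_u(m')\|\leq4\theta m/m'$. Also $\|G_u(m')-1/m'\|\leq(18+m)/m'^2$. The traces are over at most $4\ell^3$ dimensions, so
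\begin{equation}
|Y_\sigma|\leq\varepsilon_\sigma:=C_1N(4\theta)^{|\sigma|},
\end{equation}
where $C_1$ depends only on $m$.

Now let $b$ be any real, finitely supported field. The cubes of $\sigma$ lie in a box $B_\sigma$ with sides at most $3|\sigma|\ell$. In the axial gauge on this box, $b^T$ is bounded by
\[
\beta_\sigma=6|\sigma|\ell\max_{B_\sigma}|db|.
\]
Hence $W_\sigma(A+zb^T)$ continues analytically from real $z$ to $|\mathrm{Im}\,z|\leq c_1/e\beta_\sigma$, and it is bounded there by $\varepsilon_\sigma$. Its Taylor coefficients are real, so the odd orders do not contribute to its real part at $z=-is$. Cauchy's estimate gives
\begin{equation}
\mathrm{Re}\,W_\sigma(A-isb^T)\leq W_\sigma(A)+2\varepsilon_\sigma(es\beta_\sigma/c_1)^2\qquad\text{if }es\beta_\sigma\leq c_1/2.\label{second}
\end{equation}
A plaquette lies in at most $Ck^327^k$ boxes $B_\sigma$ with $|\sigma|=k$. Bounding $\max|db|^2$ by the sum over the box, we find
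\begin{equation}
\sum_\sigma2\varepsilon_\sigma\beta_\sigma^2/c_1^2\leq\tfrac12N\Pi\|db\|^2\label{pi}
\end{equation}
with a finite $\Pi$ depending only on $m$. This is the constant in (\ref{r3}).

Next we separate the loops which may violate the condition in (\ref{second}). Introduce constants $\Lambda\geq12$ and $n_0\geq2$, and put $\rho=\Lambda n_0\ell$. Call $\sigma$ \emph{long} if $|\sigma|\geq n_0$. Call it \emph{close} to a set of corners $\U$ if it is long and $\dist(u_0,\U)\leq\Lambda|\sigma|\ell$.

Let $b$ be a field constructed in section III for $\U$ and this $\rho$. If $\sigma$ is not close to $\U$, then either $|\sigma|<n_0$ or $\dist(B_\sigma,\U)\geq\Lambda|\sigma|\ell/2$. In both cases (e) gives $\beta_\sigma\leq C/\Lambda$. We fix $\Lambda$ so large that (\ref{second}) holds for all these loops and all $s\leq e$. We then fix $n_0$ so large that, for each corner $w$,
\begin{equation}
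\sum_{\sigma\text{ close to }w}\varepsilon_\sigma\exp(3|\sigma|)\leq C_1N\sum_{k\geq n_0}(3\Lambda k)^3\big(108\,\theta\exp3\big)^k\leq\frac12.\label{small}
\end{equation}
This is possible because $108\,\theta\exp3<1$.

Fix the open walk $\omega$. A \emph{cluster} $\mathcal{P}$ is a finite, possibly empty, set of long loops which can be ordered so that each is close to $\omega$ or to an earlier one. Let $\U$ be the set of corners visited by $\omega$ and $\mathcal{P}$, and put $P=|\omega|+\sum_{\sigma\in\mathcal{P}}|\sigma|$. Then
\begin{equation}
\exp\sum_\sigma W_\sigma=\sum_{\mathcal{P}}\ \prod_{\sigma\in\mathcal{P}}(\exp W_\sigma-1)\ \exp\sum_{\sigma\text{ not close to }\U}W_\sigma.\label{cluster}
\end{equation}
To see this, expand the product of $1+(\exp W_\sigma-1)$ over long loops into finite subsets. This converges absolutely since $V$ is finite. Each subset contains a unique largest cluster $\mathcal{P}$. Its remaining members form an arbitrary finite set of long loops not close to $\U$, and these sum to the exponential again.

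For the loops in $\mathcal{P}$ we expand further:
\begin{equation}
\exp W_\sigma-1=\sum_{j+k\geq1}\frac{Y_\sigma^j\,\overline{Y}_\sigma^{\,k}}{2^{j+k}j!\,k!}.
\end{equation}
The sum of the suprema of these monomials is at most $\exp\varepsilon_\sigma-1\leq2\varepsilon_\sigma$.

Choose one monomial for each $\sigma\in\mathcal{P}$ and multiply them by $\chi_uF_\omega\chi_v$. The product obeys (\ref{explicit}), where $J$ is the open path plus $j_\sigma-k_\sigma$ copies of each loop $\sigma$. This is again an integer current from $v$ to $u$. Section III supplies a field $b$ for it, with bounds which do not depend on the multiplicities.

We apply (\ref{shift}) to this product times the last exponential in (\ref{cluster}). By (\ref{second}), (\ref{pi}) and (\ref{small}), the modulus of the shifted exponential is at most
\begin{equation}
\exp\big(\tfrac12Ne^2\Pi s^2\|db\|^2+\tfrac12P\big)\exp\sum_\sigma W_\sigma(A).
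\end{equation}
The term $P/2$ pays for restoring the close loops. The average of the last factor cancels the denominator of $S$, so no dependence on the volume remains. The terms which involve $s$ are bounded by
\begin{equation}
\frac{s^2I}{4\pi}(1+Ne^2\Pi)-\frac{esI}{2\pi}+CesL\leq-\kappa_NI+Ce^2L\qquad\text{at }s=\frac{e}{1+Ne^2\Pi}.
\end{equation}
Using (\ref{entropy}) with $\nu=\kappa_N$ and summing the monomials, we obtain for $L\geq50\ell$
\begin{equation}
\|\chi_uS\chi_v\|\leq C'\exp(-\kappa_NL\ln L+C'L)\sum_\omega\theta^{|\omega|}\exp(2|\omega|)\sum_{\mathcal{P}}\prod_{\sigma\in\mathcal{P}}y_\sigma,\label{last}
\end{equation}
where $y_\sigma=2\varepsilon_\sigma\exp(2|\sigma|)$.

The last sum is estimated by the usual tree argument. Every cluster can be arranged as a tree rooted at $\omega$, with each loop close to its parent. Let $\Xi_k(X)$ be the sum of the weights of all such trees with root $X$ and at most $k$ generations, so that $\Xi_0=1$. If $\Xi_k(\sigma)\leq\exp|\sigma|$ for all $\sigma$, then (\ref{small}) gives
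\begin{equation}
\Xi_{k+1}(X)\leq\prod_{\sigma\text{ close to }X}\big(1+y_\sigma\exp|\sigma|\big)\leq\exp|X|.
\end{equation}
By induction the sum over $\mathcal{P}$ in (\ref{last}) is at most $\exp|\omega|$. The sum over $\omega$ then converges because $27\theta\exp3<1$. Short distances are covered by $\|S\|\leq1/m$. This proves result 3.

\section{Mass singularity in momentum space}

In this section we prove result 4. For $N=0$ put
\[
\tilde S(p)=a^3\sum_x\exp(-ip\cdot x)S(x,0),\qquad q=|\mathrm{Im}\,p|.
\]
By translation invariance we may average the source point over $Q_0$. Splitting the sum over $x$ into cubes gives
\begin{equation}
\|\tilde S(p)\|\leq\sum_u\exp\big(q(|u|+\sqrt3\ell)\big)\|\chi_uS\chi_0\|.
\end{equation}
By (\ref{main}) the sum converges locally uniformly on $\mathbb{C}^3$, so $\tilde S$ is entire. For any $q',\mu_*>0$,
\[
\sup_{L>0}\,[q'L-\kappa L\ln(\mu_*L)]=(\kappa/\mu_*)\exp(q'/\kappa-1).
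\]
Taking $q'=q+1/\ell$ and $\mu_*=1/C\kappa\ell^2$, and using $\sum_u\exp(-|u|/\ell)\leq C$, we find
\begin{equation}
m\|\tilde S(p)\|\leq\exp\big(C'\exp(4\pi q/e^2)\big).\label{growth}
\end{equation}
For $ma\leq1$ the constant depends only on $e^2/m$. By Montel's theorem, every sequence $a\to0$ has a subsequence along which $\tilde S$ converges locally uniformly to an entire function obeying (\ref{growth}).

For $N>0$ we define
\[
\tilde S(p)=|V|^{-1}\sum_{x,y\in V}\exp(-ip\cdot(x-y))S(x,y).
\]
By (\ref{r3}) it satisfies the same kind of bound, with $1/\kappa_N$ in place of $4\pi/e^2$, uniformly in $V$. Thus infinite volume limits exist along subsequences, and all of them are entire.

The growth in (\ref{growth}) really occurs. Take $N=0$, $a=1$ and a mass for which (\ref{r2}) holds. Let $\mathcal{M}(q)$ be the maximum of $\|\tilde S(p)\|$ over $|\mathrm{Im}\,p|\leq q$. Shifting $p_3$ by $iq$ in the inverse Fourier transform gives
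\[
\|S(L\hat3,0)\|\leq\exp(-qL)\mathcal{M}(q).
\]
For arbitrarily large $L$ the left side exceeds $\exp(-\kappa L\ln L-C'L)$. At $q=\kappa\ln L+C'+1$ we then have $\mathcal{M}(q)\geq\exp L$. Together with (\ref{growth}) this gives
\begin{equation}
\limsup_{q\to\infty}\frac{\ln\ln\mathcal{M}(q)}{q}=\frac{4\pi}{e^2}.
\end{equation}
The pole of the free propagator is replaced by an essential singularity at infinity, whose rate is fixed by the charge.

\section{Summary}

The logarithmically growing mass found in [1] is a property of the exact propagator. It survives recoil, spin and all crossed photon lines. At fixed lattice spacing it also survives any number of massive fermion loops. No photon mass is needed, and in (\ref{r1}) the cutoff $\mu$ is replaced by $cm^2/e^2$.

The quenched coefficient is $e^2/4\pi$. This agrees with the Wilson line (\ref{line}) and with the corresponding Bloch-Nordsieck value in [3]. It is twice the value in [1], where the photon function is normalized to $1/8\pi|x|$. Among the possible analytic structures listed by Maris [6], the one realized at positive bare mass is the entire function. In particular there is no pole or cut to support a spectral representation.

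Several questions remain. The bound (\ref{r1}) is inherited by every quenched continuum limit, but we have not shown that this limit is unique or nonzero. The lower bound (\ref{r2}) is an upper limit along a lattice axis at fixed spacing, and we have not excluded exceptional masses. With dynamical fermions our constants depend on the spacing, and $\kappa_N$ is not claimed to be sharp. The case $m=0$ is not covered.

\section{References}

\noindent[1] Y.~Hoshino, hep-th/0310192; JHEP 05 (2003) 075.\newline
[2] Y.~Hoshino, hep-th/0610016; arXiv:0808.2508; arXiv:0811.1827.\newline
[3] J.-P.~Blaizot, E.~Iancu, Phys.~Rev.~Lett.~\textbf{76} (1996) 3080; hep-ph/9706397.\newline
[4] G.~Galati, M.~Serone, JHEP 02 (2022) 123.\newline
[5] D.~Sen, Phys.~Rev.~\textbf{D41} (1990) 1227.\newline
[6] P.~Maris, Phys.~Rev.~\textbf{D52} (1995) 6087, hep-ph/9508323.\newline
[7] J.~Glimm, A.~Jaffe, Phys.~Lett.~\textbf{B66} (1977) 67; J.~Fr\"ohlich, Phys.~Lett.~\textbf{B83} (1979) 195; S.~Chatterjee, arXiv:2602.00436.\newline
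[8] T.~Ba{\l}aban, Commun.~Math.~Phys.~\textbf{96} (1984) 223; J.~Dimock, arXiv:1512.04373.\newline
[9] O.~McBryan, T.~Spencer, Commun.~Math.~Phys.~\textbf{53} (1977) 299.\newline
[10] R.~Jerrard, SIAM J.~Math.~Anal.~\textbf{30} (1999) 721; E.~Sandier, J.~Funct.~Anal.~\textbf{152} (1998) 379.\newline
[11] G.~Lawler, V.~Limic, Random Walk: A Modern Introduction, Cambridge University Press (2010), section 4.3.\newline
[12] L.~D.~Landau, I.~M.~Khalatnikov, Sov.~Phys.~JETP \textbf{2} (1956) 69.\newline
[13] M.~Herman, Comment.~Math.~Helv.~\textbf{58} (1983) 453.\newline
[14] T.~Ransford, Potential Theory in the Complex Plane, Cambridge University Press (1995), sections 3.4 and 3.5.

\end{document}
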